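\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\0}{\widehat{0}}
\newcommand{\1}{\widehat{1}}
\newcommand{\grI}{\widehat{I}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A lower bound theorem for all polytopes]{A lower bound theorem for all
polytopes and the poset of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the generalized lower bound inequalities of McMullen and Walkup, for
faces of every dimension, from simplicial polytopes to all convex polytopes,
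and we determine the cases of equality. This yields linear inequalities for
flag $f$-vectors that do not follow from the toric inequalities, their
convolutions, and the $cd$-index inequalities of Billera and Ehrenborg. We
apply them to the toric $h$-vector of the poset of intervals of a polytope.
\end{abstract}
\maketitle

\section*{Introduction}

The intervals of the face lattice of a polytope $P$ form an Eulerian lattice
$\grI(P)$. Its flag $f$-vector depends linearly on that of
$P$~\cite{Jojic}, and Hetyei~\cite{Hetyei} identified its order complex as a
Tchebyshev triangulation. Lindstr\"om asked whether $\grI(P)$ is always a face
lattice, and Dobbins~\cite{Dobbins} showed that it is not. Hence, when we ask
whether $\grI(P)$ still has good enumerative properties, we meet inequalities
for $P$ that have no evident geometric reason. For example, let $P$ have
dimension $d$ and let $f_{0,d-1}$ count its incident vertex-facet pairs. The
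second $\gamma$-coefficient of the toric $h$-polynomial of $\grI(P)^*$ is the
sum of $g_2(P)$, $g_2(P^*)$ and
\begin{equation}
\label{eq:intro}
f_{0,d-1}-(d-1)(f_0+f_{d-1})+(d+1)(d-2).
\end{equation}
For simplicial polytopes, the nonnegativity of~\eqref{eq:intro} is
Barnette's lower bound for the number of facets~\cite{Barnette}.

Finding the linear inequalities satisfied by flag $f$-vectors of polytopes has
been a central problem since Bayer and Billera~\cite{Bayer-Billera} found the
linear equations. The principal known inequalities are the nonnegativity of
the toric $g$-vector, due to Stanley~\cite{Stanley-toric} and
Karu~\cite{Karu}, Kalai's convolutions~\cite{Kalai-basis}, the $cd$-index
inequalities of Billera and Ehrenborg~\cite{Billera-Ehrenborg}, and
Ehrenborg's liftings~\cite{Ehrenborg-lifting}.

Each face number of a simplicial polytope is a nonnegative combination of the
numbers $g_l$. Discarding the terms with $l\geq k$ gives the generalized lower
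bounds conjectured by McMullen and Walkup~\cite{McMullen-Walkup} and proved
by Stanley~\cite{Stanley-g}. For a general polytope the corresponding identity
has the $g$-numbers of $P$ on one side and those of its faces on the other, so
truncation removes nonnegative terms from both sides. Our main result shows
that the inequality survives: for $1\leq k\leq d/2$ and $k-1\leq e\leq d-1$,
every $d$-polytope satisfies
\begin{equation}
\label{eq:glbt}
\sum_{l<k}\sum_{F\neq P}\binom{l}{\dim F-e}g_l(F)\geq
\sum_{l<k}\left(\binom{d+1-l}{d-e}-\binom{l}{d-e}\right)g_l(P),
\end{equation}
with equality if and only if $g_k(P)=0$. The case $e=k-1$ is Karu's inequality
$g_k\geq 0$, proved for $k=2$ by Kalai~\cite{Kalai-rigidity}. The case $k=2$,
$e=d-1$ says that~\eqref{eq:intro} is nonnegative for all polytopes.

Section~\ref{sec:sheaf} constructs a subsheaf of the intersection cohomology
sheaf that carries the discarded terms. In Section~\ref{sec:main} we use it to
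prove a stronger form of~\eqref{eq:glbt}. Section~\ref{sec:intervals} returns
to $\grI(P)$, and Section~\ref{sec:new} compares our inequalities with the
known ones.

\section{Preliminaries}

\subsection{Toric polynomials}
We identify a $d$-polytope $P$ with its face lattice, which has rank $n=d+1$
and rank function $\rho(F)=\dim F+1$. Both $\emptyset$ and $P$ count as faces,
and $F\lessdot P$ means that $F$ is a facet of $P$. The dual of a poset $Q$ is
$Q^*$. Functions on Eulerian posets are multiplied by the {\em convolution}
$$
(\varphi*\psi)(Q)=\sum_{y\in Q}\varphi([\0,y])\,\psi([y,\1]).
$$
Its unit is denoted by $\delta$. The functions $\zeta_s(Q)=s^{\rho(Q)}$
satisfy $\zeta_s*\zeta_{-s}=\delta$.

The {\em toric $g$-polynomial}
$g(Q,x)=\sum_l g_l(Q)x^l$~\cite{Stanley-toric} equals $1$ in rank zero, and
has degree less than $\rho(Q)/2$ otherwise. It is determined by requiring that
the function $G(s,t):Q\mapsto\sum_l g_l(Q)s^{\rho(Q)-l}t^l$ satisfy
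\begin{equation}
\label{eq:toric}
G(t,s)=G(s,t)*\zeta_{t-s}.
\end{equation}
The {\em toric $h$-polynomial} is
$h(Q,x)=\sum_{y<\1}g([\0,y],x)(x-1)^{\rho(Q)-1-\rho(y)}$.
We write $g_l^*$ and $G^*$ for $g_l$ and $G$ evaluated on the dual poset.
Stanley~\cite[Section 8]{Stanley-subdivisions} proved
\begin{equation}
\label{eq:inverse}
G(-s,-t)*G^*(s,t)=\delta.
\end{equation}
The $g$-polynomial is multiplicative on direct products of posets, hence on
joins of polytopes~\cite{Kalai-basis}. For a polytope we have $g_1=f_0-d-1$
and $g_l\geq 0$. By a theorem of Kalai, see~\cite{Braden}, $g_k(P)=0$ implies
$g_l(P)=0$ for all $l\geq k$.

\subsection{Combinatorial intersection cohomology}
Regard each face $F$ as a $\rho(F)$-dimensional face of the cone over $P$ in
$\R^n$. Let $A_F$ be the ring of polynomials on its linear span, with linear
forms in degree one. Fix a simplicial subdivision of the cone and a volume form
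on each span. For a continuous piecewise polynomial function $f$ on $F$,
Brion's functional~\cite{Brion} is the rational function
$$
\int_F f=\sum_\sigma \frac{f|_\sigma}{\chi_\sigma}.
$$
Here $\sigma$ runs over the maximal cones subdividing $F$, and $\chi_\sigma$
is the product of the coordinates with respect to generators of $\sigma$ that
span unit volume.

\begin{lemma}
\label{lem:residue}
For $E\lessdot F$ let $\ell_E$ be a linear equation of $E$ in the span of $F$.
Then $\prod_{E\lessdot F}\ell_E\cdot\int_Ff$ is a polynomial, and the
restriction of $\ell_E\int_F f$ to the span of $E$ is a nonzero constant
multiple of $\int_E f$.
\end{lemma}
\begin{proof}
Each summand has at most simple poles, along the walls of $\sigma$. An interior
wall belongs to two cones on opposite sides of it, and their residues cancel
by the continuity of $f$. The walls in the span of $E$ are the maximal cones
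subdividing $E$, and their residues are the summands of $\int_Ef$, up to a
common nonzero factor.
\end{proof}

Fix a vector $o$ in the interior of the cone, and let $B\subset A_P$ be the
ring of polynomials on $\R^n/\R o$. For each facet $F$ of $P$, restriction
identifies $B$ with $A_F$. We take the volume forms of the facets from a fixed
one on $\R^n/\R o$.

We use the following results of Barthel, Brasselet, Fieseler and
Kaup~\cite{BBFK,BBFK2}, Bressler and Lunts~\cite{BL,BL2}, and Karu~\cite{Karu}.
There are graded $A_F$-modules $L_F$ of piecewise polynomial functions on the
faces $F$, closed under restriction and with $L_\emptyset=\R$, that have the
properties below. For a subfan $\Sigma$, we write $L(\Sigma)$ for the module of
functions whose restriction to each $F\in\Sigma$ lies in $L_F$.
\begin{itemize}
\item[(L1)] $L_F$ is free, with $g_l(F)$ generators in degree $l$, and the
restriction $L_F\to L(\partial F)$ is onto.
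\item[(L2)] The kernel $L_F^\circ$ of this restriction is free, and
$(f,f')\mapsto\int_F ff'$ is a perfect pairing
$L^\circ_F\times L_F\to A_F$, lowering degrees by $\rho(F)$.
\item[(L3)] $L(\partial P)$ is a free $B$-module, and
$\langle f,f'\rangle=\sum_{F\lessdot P}\int_F ff'$ is a perfect $B$-valued
pairing on it.
\item[(L4)] Let $H=L(\partial P)/B_+L(\partial P)$, and let $\ell$ be a linear
form with $\ell(o)\neq0$. For $l\leq d/2$ the map
$\ell^{d-2l}:H_l\to H_{d-l}$ is bijective. The {\em primitive space}
$\ker(\ell^{d-2l+1}|_{H_l})$ has dimension $g_l(P)$.
\end{itemize}
That the canonical pairings may be computed in a simplicial subdivision is
shown in~\cite{BBFK2,BL2}. Property (L4) is Karu's hard Lefschetz theorem.

\section{The orthogonal complement of the low degree generators}
\label{sec:sheaf}

In this section we fix $k$ with $1\leq k\leq d/2$.

\begin{definition}
Let $S_F\subseteq L_F$ be the submodule generated by the elements of degree
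less than $k$. We set
$$
K_F=\Big\{f\in L_F\::\:\int_F ff'=0\mbox{ for all }f'\in S_F\Big\}
\quad\mbox{and}\quad K^\circ_F=K_F\cap L_F^\circ.
$$
For a subfan $\Sigma$, the module $K(\Sigma)$ consists of the functions whose
restriction to each $F\in\Sigma$ lies in $K_F$.
\end{definition}

By (L1), sections of $L$ may be extended one face at a time. Hence
$L_F\to L_E$ is onto for $E\leq F$, and so is $S_F\to S_E$. The module $S_F$ is
spanned by part of a homogeneous basis of $L_F$.

\begin{proposition}
\label{prop:flabby}
Restriction maps $K_F$ onto $K(\partial F)$. Its kernel $K^\circ_F$ is a free
direct summand of $L_F^\circ$, with $g_l(F)$ generators in degree $\rho(F)-l$
for each $l\geq k$.
\end{proposition}
\begin{proof}
Let $f\in K_F$ and $E\lessdot F$. Every element of $S_E$ is the restriction of
some $f'\in S_F$, and $\int_Fff'=0$ implies $\int_Eff'=0$ by
Lemma~\ref{lem:residue}. Thus $f|_E\in K_E$, and by iteration $K_F$ maps into
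$K(\partial F)$.

Conversely, extend a given element of $K(\partial F)$ to $f\in L_F$. For
$f'\in S_F$ all residues of $\int_Fff'$ vanish, so $\int_Fff'$ is a polynomial.
The resulting $A_F$-linear map $S_F\to A_F$ extends to $L_F$, and by (L2) it is
represented by some $f^\circ\in L_F^\circ$. Then $f-f^\circ$ is an extension
lying in $K_F$.

Finally, take a homogeneous basis of $L_F$ and the dual basis of $L_F^\circ$.
The module $K^\circ_F$ is spanned by the vectors dual to the generators of
degree at least $k$.
\end{proof}

For subfans $\Sigma'\subseteq\Sigma$ it follows that $K(\Sigma)\to K(\Sigma')$
is onto. Its kernel $K(\Sigma,\Sigma')$ has a filtration with quotients
$K_F^\circ$, $F\in\Sigma\setminus\Sigma'$, obtained by adding these faces in
order of increasing dimension. The same holds for $L$. Consequently
$L(\Sigma,\Sigma')/K(\Sigma,\Sigma')$ has a filtration whose quotients are the
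free $A_F$-modules $L_F^\circ/K_F^\circ$. In particular,
\begin{equation}
\label{eq:hilbK}
\Hilb K(\partial P)=\sum_{F\neq P}\sum_{l\geq k}
g_l(F)\frac{x^{\rho(F)-l}}{(1-x)^{\rho(F)}}.
\end{equation}

\begin{lemma}
\label{lem:summand}
The module $K(\partial P)$ is contained in a graded free direct summand $T$ of
the $B$-module $L(\partial P)$ such that
\begin{equation}
\label{eq:hilbT}
\Hilb T=\sum_{l\geq k}g_l(P)\frac{x^l-x^{n-l}}{(1-x)^n}.
\end{equation}
The quotient $T/K(\partial P)$ is a torsion-free $B$-module.
\end{lemma}
\begin{proof}
By (L4), $H$ is the direct sum of the $\R[\ell]$-submodules $H^{(l)}$
generated by the primitive spaces of degree $l$. These are mutually orthogonal.
Indeed, let $f$ and $f'$ be primitive of degrees $l<l'$. Only
$\langle f,\ell^{d-l-l'}f'\rangle$ could be nonzero, and $\ell^{d-l-l'}f'=0$.
Hence the pairing is nondegenerate on each $H^{(l)}$.

For each $l<k$ lift a basis of the primitive space to elements
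$f\in L(\partial P)$ of degree $l$, and form all products $\ell^jf$ with
$0\leq j\leq d-2l$. Their Gram determinant is homogeneous and nonzero modulo
$B_+$, so it is a unit. Therefore $L(\partial P)$ is the direct sum of their
$B$-span and its orthogonal complement $T$. The generators of $T$ are counted
by $\sum_{l\geq k}g_l(P)(x^l+\cdots+x^{d-l})$, which gives~\eqref{eq:hilbT}.
Each $\ell^jf$ restricts to an element of $S_F$ on every facet $F$, and so
$K(\partial P)\subseteq T$.

By Proposition~\ref{prop:flabby}, membership in $K(\partial P)$ may be tested
on the facets. Thus $K(\partial P)$ is the common kernel of a family of
$B$-linear maps from $L(\partial P)$ to the fraction field of $B$. This
proves the last statement.
\end{proof}

Next we show that, in a suitable degree, the inclusion of $K(\partial P)$
remains injective modulo generic linear forms. For a $B$-module $N$ and a
sequence $\theta$ of linear forms, $H_q(\theta;N)$ denotes Koszul homology and
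$N/\theta=H_0(\theta;N)$.

\begin{proposition}
\label{prop:injective}
Let $m\geq k$ and $p=m+k-1\leq d-1$, and let
$\theta=(\theta_1,\ldots,\theta_p)$ be generic linear forms in $B$. Then
$H_q(\theta;K(\partial P))_m=0$ for $q>0$, and the map
$$
(K(\partial P)/\theta)_m\longrightarrow (L(\partial P)/\theta)_m
$$
is injective.
\end{proposition}
\begin{proof}
The span of a proper face $F$ does not contain $o$, so $\theta$ has rank
$\min(p,\rho(F))$ on it. If $\rho(F)>p$ then $\theta$ is a regular sequence on
$A_F$. If $\rho(F)\leq p$ then $H_q(\theta;A_F)=\bigwedge^q\R^{p-\rho(F)}$,
placed in degree $q$. In the latter case all Koszul homology of $K_F^\circ$
lies in degrees at most
$$
(\rho(F)-k)+(p-\rho(F))=m-1.
$$
The first statement now follows from the filtration of $K(\partial P)$.

Let $\Sigma_q$ be the fan of the faces of rank at most $q$. The same estimate
gives $(K(\Sigma_p)/\theta)_m=0$, and so $K(\partial P,\Sigma_p)/\theta$ maps
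onto $K(\partial P)/\theta$ in degree $m$. It therefore suffices to show that
both maps
$$
K(\partial P,\Sigma_p)/\theta\longrightarrow L(\partial P,\Sigma_p)/\theta
\longrightarrow L(\partial P)/\theta
$$
are injective. The first one is injective because
$L(\partial P,\Sigma_p)/K(\partial P,\Sigma_p)$ is filtered by free
$A_F$-modules with $\rho(F)>p$, and so its first Koszul homology vanishes.

For the second map we need $H_1(\theta;L(\Sigma_p))=0$. The module
$L(\Sigma_d)=L(\partial P)$ has depth $d$. The exact sequences
$$
0\longrightarrow\bigoplus_{\rho(F)=q}L_F^\circ\longrightarrow L(\Sigma_q)
\longrightarrow L(\Sigma_{q-1})\longrightarrow 0
$$
show, by descending induction, that $L(\Sigma_q)$ has depth at least $q$. Hence
$L(\Sigma_p)$ is Cohen--Macaulay of dimension $p$, and its system of
parameters $\theta$ is a regular sequence.
\end{proof}

\section{The lower bound theorem}
\label{sec:main}

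\begin{definition}
For a polytope $P$ of rank $n=d+1$ and $k\geq 0$ we set
$$
\Lambda_k(P,w)=\sum_{l\geq k}(w+w^2)^{l-k}
\Big(g_l(P)(1+w)^{n-2l}-\sum_{F\leq P}g_l(F)\,w^{\rho(F)-2l}\Big).
$$
\end{definition}

For $1\leq k\leq d/2$ this polynomial has degree at most $d-2k$ and constant
term $g_k(P)$. Its coefficients are linear in the flag $f$-vector.

\begin{theorem}
\label{thm:main}
Let $P$ be a convex $d$-polytope and let $1\leq k\leq d/2$. If $g_k(P)=0$ then
$\Lambda_k(P,w)=0$. Otherwise the coefficient of $w^a$ in $\Lambda_k(P,w)$ is at
least $\binom{d-2k}{a}$, for $0\leq a\leq d-2k$. In particular,
$\Lambda_k(P,w)$ always has nonnegative coefficients.
\end{theorem}
\begin{proof}
Write $\Lambda_k(P,w)=\sum_b\lambda_bw^b$ and $N=T/K(\partial P)$. Substitute
$w=x/(1-x)$, so that $1+w=1/(1-x)$. Subtracting~\eqref{eq:hilbK}
from~\eqref{eq:hilbT} gives
\begin{equation}
\label{eq:hilbN}
\Hilb N=(w+w^2)^k\Lambda_k(P,w)=\sum_b\lambda_b\frac{x^{k+b}}{(1-x)^{2k+b}}.
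\end{equation}
If $g_k(P)=0$ then $g_l(P)=0$ for all $l\geq k$. Thus $T=0$, and
$\Lambda_k(P,w)=0$.

Assume $g_k(P)>0$. Set $m=k+a$ and $p=2k+a-1\leq d-1$, and choose $\theta$ as
in Proposition~\ref{prop:injective}. The coefficient of $x^m$ in
$x^{k+b}(1-x)^{a-b-1}$ is $1$ for $b=a$ and $0$ otherwise. Hence $\lambda_a$ is
the coefficient of $x^m$ in $(1-x)^p(\Hilb T-\Hilb K(\partial P))$. Neither of
these two modules has higher Koszul homology in degree $m$, and
$K(\partial P)/\theta\to T/\theta$ is injective in that degree. We obtain
$$
\lambda_a=\dim(T/\theta)_m-\dim(K(\partial P)/\theta)_m=\dim (N/\theta)_m.
$$

By~\eqref{eq:hilbN} there is a nonzero $f\in N_k$. Since $N$ is finitely
generated and torsion-free, there is a $B$-linear map $\psi:N\to B$ with
$\psi(f)\neq0$. As $p<d$, the polynomial $\psi(f)$ does not belong to the prime
ideal generated by a generic $\theta$. Therefore $f$ generates a free
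$B/\theta$-submodule of $N/\theta$. The ring $B/\theta$ is a polynomial ring in
$d-p$ variables, and so
$$
\lambda_a\geq\dim(B/\theta)_a=\binom{d-p+a-1}{a}=\binom{d-2k}{a}.
$$
\end{proof}

\begin{corollary}
\label{cor:glbt}
For $1\leq k\leq d/2$ and $k-1\leq e\leq d-1$, every $d$-polytope
satisfies~\eqref{eq:glbt}. Equality holds if and only if $g_k(P)=0$.
\end{corollary}
\begin{proof}
Equation~\eqref{eq:toric} with $s=w$ and $t=1+w$ states that $\Lambda_0=0$.
Hence
\begin{equation}
\label{eq:head}
(w+w^2)^k\Lambda_k=\sum_{l<k}\Big(\sum_{F\leq P}g_l(F)w^{\rho(F)-l}(1+w)^l
-g_l(P)w^l(1+w)^{n-l}\Big).
\end{equation}
The coefficient of $w^{e+1}$ on the right is the difference of the two sides
of~\eqref{eq:glbt}. The left-hand side is zero if $g_k(P)=0$, and is
coefficientwise at least $w^k(1+w)^{d-k}$ otherwise.
\end{proof}

Taking $k=2$ extends Barnette's theorem to all polytopes.

\begin{corollary}
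Let $P$ be a $d$-polytope, $d\geq4$. For $1\leq e\leq d-2$ we have
$$
f_e+\sum_{\dim F\in\{e,e+1\}}(f_0(F)-\dim F-1)\geq
\binom{d}{e}f_0-e\binom{d+1}{e+1},
$$
and furthermore
$$
f_{0,d-1}\geq(d-1)(f_0+f_{d-1})-(d+1)(d-2).
$$
Each of these is an equality if and only if $g_2(P)=0$.
\end{corollary}

The coefficient of $w^d$ in~\eqref{eq:head} will be needed below. It is
\begin{equation}
\label{eq:beta}
\begin{aligned}
\beta_k(P)&=\sum_{l<k}\Big(\sum_{F\lessdot P}g_l(F)-(n-2l)g_l(P)\Big)\\
&=\sum_{l\geq k}\Big((n-2l)g_l(P)-\sum_{F\lessdot P}g_l(F)\Big).
\end{aligned}
\end{equation}
This vanishes for $k=0$ and for $k>d/2$, so $\beta_k(P)\geq0$ for every $k$.
The expression~\eqref{eq:intro} is $\beta_2(P)$.

\begin{example}
The $6$-cube has $g_2=69$ and $g_3=5$. Its $60$ faces of dimension four have
$g_2=2$, and its $12$ facets have $g_2=15$. Thus
$$
\Lambda_2=69(1+3w+3w^2)-120w-180w^2+5(w+w^2)=69+92w+32w^2,
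$$
in agreement with $\beta_2=384-5(64+12)+28$.
\end{example}

\begin{remark}
For $k=1$ the coefficients of $\Lambda_k$ compare the alternating partial sums
of the $f$-vector with those of the simplex. Their nonnegativity is the case of
monomials with a single $\mathbf d$ in the theorem of Billera and
Ehrenborg~\cite{Billera-Ehrenborg}.
\end{remark}

\section{The toric $h$-vector of the poset of intervals}
\label{sec:intervals}

As in~\cite{Hetyei}, $\grI(P)$ consists of all intervals of $P$, including the
empty one, ordered by inclusion. In its dual, the elements below $[E,F]$ form a
poset isomorphic to $[\emptyset,E]\times[F,P]^*$. Hence the toric
$h$-polynomial $Z(P,x)=\sum_m Z_mx^m$ of $\grI(P)^*$ is
\begin{equation}
\label{eq:Z}
Z=G(1,x)*\zeta_{x-1}*G^*(1,x)=G(1,x)*G^*(x,1).
\end{equation}
This identification with Proudfoot's $Z$-polynomial~\cite{Proudfoot} is due to
Ferroni and Riccardi~\cite{Ferroni-Riccardi}. Since $\grI(P)$ need not be
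polytopal, Karu's theorem does not apply to it.

\begin{theorem}
For every $d$-polytope and every $m\geq0$ we have
$$
(m+1)Z_{m+1}\geq\sum_{j\leq m}(n-2j)Z_j.
$$
In particular, $Z_m\leq Z_{m+1}$ holds for $m\leq d/3$.
\end{theorem}
\begin{proof}
Give the triple $(F,a,b)$ the weight $g_a(F)g_b^*([F,P])$ and the level
$a+n-\rho(F)-b$. By~\eqref{eq:Z}, $Z_j$ is the total weight at level $j$. Let
$X$ be the sum of $g_a(E)g^*_b([F,P])$ over all $E\lessdot F$ and all $a,b$ such
that $(F,a,b)$ has level at most $m$.

Sum first over $E$ and $a$, and apply the first line of~\eqref{eq:beta} to $F$.
This bounds $X$ from below by the weighted sum of $\rho(F)-2a$ over the triples
of level at most $m$. Alternatively, sum first over $F$ and $b$, and apply the
second line of~\eqref{eq:beta} to $[E,P]^*$. This bounds $X$ from above by the
weighted sum of $n-\rho(E)-2b$ over the triples $(E,a,b)$ of level at most
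$m+1$. On a triple of level $j$ the first statistic minus the second is $n-2j$,
and the second is at most $j$. The inequality follows.
\end{proof}

Being palindromic of degree $n$, the polynomial $Z$ has an expansion
$Z=\sum_m\gamma_mx^m(1+x)^{n-2m}$. To refine the numbers $\gamma_m$, consider
$$
\Gamma=G(s,t)*G^*(c-s,c-t),\qquad u=st,\qquad v=(c-s)(c-t).
$$
By~\eqref{eq:toric} and its dual, exchanging $s$ and $t$ inserts the factor
$\zeta_{t-s}*\zeta_{s-t}=\delta$, so $\Gamma$ is symmetric in $s$ and $t$. Since
$s+t=(c^2+u-v)/c$, we may make the following definition.

\begin{definition}
The numbers $\gamma_{i,j}(P)$ are given by
$$
\Gamma(P)=\sum_{i,j\geq0}\gamma_{i,j}(P)\,u^iv^jc^{n-2i-2j}.
$$
\end{definition}

Clearly $\gamma_{i,j}(P^*)=\gamma_{j,i}(P)$. Substituting $(s,t,c)=(1,x,1+x)$
shows that $\gamma_m=\sum_{i+j=m}\gamma_{i,j}$.

\begin{lemma}
\label{lem:edges}
We have $\gamma_{i,0}=g_i$ and $\gamma_{i,1}=\beta_{i+1}$.
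\end{lemma}
\begin{proof}
Put $c=1$, $s=1-\varepsilon$, $t=u/s$, and work modulo $\varepsilon^2$. Then
$v=\varepsilon(1-u)$. The function $G^*(\varepsilon,1-t)$ equals $1$ in rank
zero, $\varepsilon$ in rank one, and $0$ in higher rank. Thus
$$
\Gamma(P)=g(P,u)+\varepsilon\sum_l
\Big(\sum_{F\lessdot P}g_l(F)-(n-2l)g_l(P)\Big)u^l,
$$
and it remains to substitute $\varepsilon=v/(1-u)$.
\end{proof}

Let $\mu_l$ equal $g_l$ in rank $2l+1$ and zero in all other ranks, and set
$R(y)=\sum_l(l+1)\mu_ly^l$. With $D=\partial_s+\partial_t$, an identity of
Kalai (see~\cite{Braden}) and its dual read
\begin{equation}
\label{eq:kalai}
DG=R(st)*G\quad\mbox{and}\quad DG^*=G^**R(st).
\end{equation}
To verify the first, note that $DG*G^{-1}$ is symmetric in $s$ and $t$
by~\eqref{eq:toric}. In each of its monomials the exponent of $s$ is at least
that of $t$. So only the terms with equal exponents remain, and these form
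$R(st)$. The second identity follows by~\eqref{eq:inverse}.

\begin{lemma}
With $q(\tau)=(1-\tau)u+\tau v-\tau(1-\tau)c^2$ we have
\begin{equation}
\label{eq:integral}
\Gamma=\sum_{r\geq0}c^r\int_{0<\tau_1<\cdots<\tau_r<1}
R(q(\tau_1))*\cdots*R(q(\tau_r))\,d\tau_1\cdots d\tau_r.
\end{equation}
\end{lemma}
\begin{proof}
We have $q(\tau)=(s-c\tau)(t-c\tau)$. The function
$$\Gamma_\tau=G(s-c\tau,t-c\tau)*G^*(c-s,c-t)$$ satisfies $\Gamma_1=\delta$
by~\eqref{eq:inverse}, and $\partial_\tau\Gamma_\tau=-cR(q(\tau))*\Gamma_\tau$
by~\eqref{eq:kalai}. Repeated integration gives the formula for
$\Gamma_0=\Gamma$.
\end{proof}

In particular, $\gamma_{i,j}=0$ if $2i+2j\geq n>0$. If $n-2i-2j$ is $1$ or $2$,
then the term $\tau(1-\tau)c^2$ does not contribute, and $\gamma_{i,j}$ is a
nonnegative combination of convolutions of the $\mu_l$.

\begin{theorem}
\label{thm:gamma}
Every polytope satisfies $\gamma_{i,j}\geq0$ whenever $\min(i,j)\leq1$ or
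$n-2i-2j\leq2$. Simplicial and simple polytopes satisfy it for all $i$ and $j$.
Consequently $\gamma_1,\gamma_2,\gamma_3\geq0$ for every polytope. Moreover, $Z$
is $\gamma$-nonnegative, hence unimodal, if $P$ is simplicial, simple, or of
dimension at most $9$.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main},
Lemma~\ref{lem:edges}, duality, and the preceding paragraph. For $n\leq10$ it
covers all pairs $(i,j)$.

Let $P$ be simplicial. Differentiating $\Gamma$ by $c$, with $s$ and $t$ fixed,
gives $\Gamma*R(v)$. In the variables $u,v,c$ this reads
$$
\partial_c\Gamma+\frac{c^2+v-u}{c}\,\partial_v\Gamma=\Gamma*R(v).
$$
A simplex $F$ has $\Gamma(F)=c^{\rho(F)}$, so on $P$ the right-hand side does
not involve $u$. For $i\geq1$ we obtain
$$
(j+1)\gamma_{i-1,j+1}=(j+1)\gamma_{i,j+1}+(n-2i-j)\gamma_{i,j}.
$$
Here $n-2i-j>0$ unless $\gamma_{i,j}=0$. Nonnegativity follows from
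$\gamma_{i,0}\geq0$ by induction on $j$ and descending induction on $i$. The
simple case is dual.
\end{proof}

\section{Comparison with the known inequalities}
\label{sec:new}

A {\em toric convolution} is a functional $\varphi_1*\cdots*\varphi_r$ in which
$\varphi_a$ equals $g_{l_a}$ or $g_{l_a}^*$ in some rank $n_a>2l_a$, and
vanishes in all other ranks. Toric convolutions are nonnegative on
polytopes~\cite{Kalai-basis}. We treat constants as multiples of the flag
number $f_\emptyset=1$.

\begin{theorem}
\label{thm:new}
Let $k\geq2$ and $d=2k+2$. Consider finitely many linear functionals that are
nonnegative on $d$-polytopes, each of which is a toric convolution or is
positive on some $d$-polytope with $g_k=0$. Then the affine span of the flag
$f$-vectors of $d$-polytopes contains a point at which all these functionals
are nonnegative and $\beta_k$ is negative.
\end{theorem}
\begin{proof}
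Setting $s=c$ and $t=0$ in~\eqref{eq:integral} expresses $\zeta_c$, and hence
every flag number, through the words $\mu_{l_1}*\cdots*\mu_{l_r}$. In rank $n$
these words correspond to the compositions of $n$ into odd parts. Their number
is the Fibonacci number that gives the dimension of the linear span of the
flag $f$-vectors~\cite{Bayer-Billera}. So they are coordinates on this span.
Let $\omega$ be the vector with
$$
\mu_k*\mu_0*\mu_0=\mu_0*\mu_0*\mu_k=2(k+1)(k+2),\qquad \mu_{k+1}=k^2+3k+4,
$$
and all other coordinates zero. For $i+j=k$, evaluating the beta integrals
in~\eqref{eq:integral} yields
\begin{align*}
(k+3)\gamma_{i,j}(\omega)&=(k+1)\big((i+1)(i+2)+(j+1)(j+2)\big)\\
&\quad-(k^2+3k+4)(i+1)(j+1).
\end{align*}
By Lemma~\ref{lem:edges}, $g_k(\omega)=g_k^*(\omega)=0$ and
$\beta_k(\omega)=1-k<0$.

Take a toric convolution of rank $n=2k+3$. Suppose $\sum l_a\geq k$. Then it is
one of $g_k$, $g_k^*$, or else all its factors satisfy $n_a-2l_a\leq2$, making
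it a nonnegative combination of the coordinates. In either case it is
nonnegative on $\omega$.

Suppose $\sum l_a<k$. Let $P_a$ be the iterated pyramid of rank $n_a$ over the
direct sum of two $l_a$-simplices, or its dual, so that $\varphi_a(P_a)=1$. The
$g$-polynomial of $P_a$ has degree at most $l_a$. The join of the $P_a$
therefore has $g_k=0$, and the convolution is positive on it.

Thus each given functional that is negative on $\omega$ is positive on some
polytope with $g_k=0$. Add to $\omega$ large multiples of the flag $f$-vectors
of these polytopes and of the simplex. By Theorem~\ref{thm:main} this does not
change $\beta_k$. Finally, rescale to obtain $f_\emptyset=1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:new} covers the inequalities of~\cite{Billera-Ehrenborg}. The
bipyramid over a $(d-1)$-simplex has $g_2=0$. By the pyramid formula
of~\cite{Ehrenborg-Readdy}, its $cd$-index exceeds that of the $d$-simplex by
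the image of the $cd$-index of the $(d-1)$-simplex under the derivation
$\mathbf c\mapsto\mathbf d$, $\mathbf d\mapsto\mathbf{cd}$. Every monomial
containing a $\mathbf d$ has a positive coefficient in this image.
\end{remark}

\section{Concluding remarks}

Theorem~\ref{thm:gamma} falls short of $\gamma$-nonnegativity for the poset of
intervals of every polytope. We expect the following stronger statement, whose
first undecided case is $\gamma_{2,2}$ in dimension $10$.

\begin{conjecture}
Every convex polytope satisfies $\gamma_{i,j}\geq0$ for all $i$ and $j$.
\end{conjecture}

Convexity enters the proof of Theorem~\ref{thm:main} through the linear spans
of the faces and the hard Lefschetz theorem. We do not know whether
$\Lambda_k$ has nonnegative coefficients for all Gorenstein$^*$ lattices. Its
constant term is $g_k$, so this question contains the nonnegativity conjecture
of Stanley~\cite{Stanley-toric}.

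\end{document}
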